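\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Finite-time tracking of arbitrary trajectories of mechanical systems with unilateral constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tracking results for mechanical systems with impacts typically restrict the reference trajectory or the geometry of the constraints. In this paper, fully actuated frictionless systems with any number of unilateral constraints are considered. We prove that one bounded feedback of the tracking error stabilises every trajectory that obeys given bounds, and makes the error vanish in finite time. The trajectory may contain accumulating, grazing and simultaneous impacts as well as persistent contact, and any single-valued dissipative impact law is allowed. Convergence is global on convex configuration sets and, after a start-up phase, on connected ones. For independent constraints with Newton restitution, we then determine when tracking can be made uniform over the trajectories. Bounded forces can achieve this if and only if the outcome of a simultaneous impact does not depend on the order in which the constraints are hit. In that case, the same feedback achieves it, with H\"older estimates in a non-peaking distance function and with robustness to measurement and modelling errors. Finally, we show that no continuous static feedback tracks uniformly, even for a bouncing ball.
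\end{abstract}

\section{Introduction}
A fully actuated mechanical system without constraints can be made to follow any of its trajectories. Whether this remains true in the presence of impacts is a basic question in the control and synchronisation of hybrid systems. The plant and the reference generally hit a constraint at different times, so that the velocity error shows peaks that no bounded force can suppress. Moreover, impacts can accumulate, solutions can be non-unique for smooth forces, and they can depend discontinuously on the initial state near corners \cite{bal,sch}.

\emph{Background:}
Biemond, Heemels, Sanfelice and van de Wouw \cite{bhsw}, building on \cite{bwhn}, compare hybrid trajectories by a distance function that vanishes on states related by jumps. They obtain local tracking for systems with an affine jump map on a hyperplane. Their assumptions exclude accumulations of impacts, grazing and persistent contact. Isolated transversal impacts also underlie the results on periodic references in \cite{mt} and the local theory of reference spreading \cite{swn}. Forni, Teel and Zaccarian \cite{ftz} prove global exponential tracking for specific polyhedral billiards, including rectangles. Accumulations of impacts have been treated for desired trajectories with purpose-built transition phases \cite{bno,mb}, for the stabilisation of a constrained double integrator \cite{oos}, and for the synchronisation of systems with one degree of freedom \cite{bblw}. In robotics, the velocity feedback is often projected or switched off near anticipated impacts, see \cite{yp}.

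The order of nearly simultaneous impacts is known to matter for the uncontrolled dynamics. Angle conditions for continuous dependence are given in \cite{bal,pao}, uniqueness of the outcome of successive impacts is studied in \cite{sm}, and the convex polytopes with a continuous elastic billiard flow are characterised in \cite{lan}. A related associativity property is assumed in the sensitivity analysis of \cite{rcwsn}. To our knowledge, no earlier controller has been shown to track all trajectories of a general system with unilateral constraints, and no necessary and sufficient condition for uniform tracking has been given.

\emph{Contributions:}
The first main result, Theorem~\ref{thmtrack}, shows that every bounded trajectory with a bounded input can be tracked exactly after a finite time, whatever its impacts. The feedback uses no impact detection, no feedforward and no model; only its two gains depend on bounds on the data. The second main result, Theorem~\ref{thmiff}, shows that uniform tracking by bounded forces is equivalent to order independence of the impact law. Necessity holds even for non-causal inputs. For sufficiency, the same feedback is used, and a robust estimate is obtained. Theorem~\ref{thmnogo} shows that the discontinuity of this feedback at zero error cannot be removed.

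The control law is a vector version of the second-order sliding mode controllers of Levant \cite{lev}. Their usual analysis requires the control to dominate all other forces, which is impossible for impulsive reactions. We replace it by three observations. Firstly, impacts of the plant never increase its kinetic energy relative to an admissible velocity. Secondly, by the Hardy--Littlewood maximal inequality, the reference velocity is pointwise Lipschitz at most instants, and the plant meets the reference at such an instant. Thirdly, such meetings recur arbitrarily soon after each meeting, so that the two trajectories cannot separate again.

\emph{Outline:}
The model is given in Section~\ref{secmodel} and the distance function in Section~\ref{secdist}. Section~\ref{seclaw} introduces the control law, which is analysed near the reference in Section~\ref{seclyap}. The main results are proved in Section~\ref{sectrack}, and Sections~\ref{secex} and~\ref{secconcl} contain examples and conclusions. Technical proofs are collected in the appendix.

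\emph{Notation:}
The Euclidean norm is $|\cdot|$, $\B$ is the closed unit ball and $\meas$ is Lebesgue measure. Functions of bounded variation are taken right-continuous. For such a function, $v^-$ is the left limit, $dv$ the differential measure and $\Var(v;J)=|dv|(J)$. The letter $C$ denotes constants that may change from line to line.

\section{Mechanical system model}\label{secmodel}
Let $Q=\{q\in\R^n \mid h_i(q)\ge0,\ i=1,\dots,m\}$. For $q\in Q$, the active constraints and the admissible velocities are
\[
I(q)=\{i\mid h_i(q)=0\},\qquad T(q)=\{v\mid \nabla h_i(q)\cdot v\ge0 \text{ for all } i\in I(q)\}.
\]
A state $x=(q,v)$ is admissible if $q\in Q$ and $v\in T(q)$. Following \cite{mor,bal}, we consider
\begin{subequations}\label{sys}
\begin{align}
\dot q&=v,\qquad M(q)\,dv=(f(t,q,v)+u)\,dt+\textstyle\sum_i\nabla h_i(q)\,d\mu_i,\label{flow}\\
v(t)&=G(q(t),v^-(t)).\label{jump}
\end{align}
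\end{subequations}
We write $|v|_q=(v^TM(q)v)^{1/2}$ and $\dot M=DM(q)[v]$.

\begin{ass}\label{assgen}
There is a $c\ge1$ such that
\begin{itemize}
\item each $h_i$ is $C^2$, with $|\nabla h_i|\le c$ and $\|\nabla^2h_i\|\le c$;
\item $M$ is symmetric and $C^1$, with $c^{-1}|v|\le|v|_q\le c|v|$ and $\|DM\|\le c$;
\item $f$ is continuous, with $|f|\le c(1+|v|^2)$ and $v\cdot f+\frac12v^T\dot Mv\le c|v|$;
\item there is a $c$-Lipschitz map $\xi:Q\to c\B$ with $\nabla h_i(q)\cdot\xi(q)\ge1$ for all $i\in I(q)$;
\item for $q\in Q$ and $v\in-T(q)$, we have $G(q,v)\in T(q)$ and $|G(q,v)|_q\le|v|_q$, and $M(q)(G(q,v)-v)$ is a nonnegative combination of the $\nabla h_i(q)$, $i\in I(q)$.
\end{itemize}
\end{ass}

The third item allows Coriolis forces, viscous damping and bounded external forces. For compact $Q$, a partition of unity provides $\xi$ as soon as every $q\in Q$ has a direction that strictly increases all active $h_i$. This includes all compact convex polytopes with nonempty interior. No continuity is required of $G$. The last item implies that $G(q,v)=v$ for $v\in T(q)\cap-T(q)$, since then $|G|_q^2=|v|_q^2+|G-v|_q^2$.

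A \emph{solution} consists of a locally Lipschitz curve $q$ in $Q$, a velocity $v$ of locally bounded variation, a locally bounded measurable input $u$, and nonnegative locally finite measures $\mu_i$ concentrated on $\{t\mid h_i(q(t))=0\}$, such that \eqref{sys} holds after the initial time. Since $q$ stays in $Q$, we always have $v(t)\in T(q(t))$ and $v^-(t)\in-T(q(t))$. To describe errors in the impact model, we define a \emph{$\nu$-solution}, for $\nu\in[0,1]$, by replacing \eqref{jump} with
\[
|v|_q\le|v^-|_q,\qquad |v-G(q,v^-)|\le\nu|v-v^-| .
\]
Thus, $0$-solutions are solutions. For $L\ge1$, let $\cR_L$ be the set of \emph{all} solutions $x_d=(q_d,v_d)$ on $[0,\infty)$, with input $u_d$, for which $|q_d|,|v_d|,|u_d|\le L$. These are the reference trajectories.

\begin{lem}\label{lemenergy}
Let Assumption~\ref{assgen} hold. Consider a $\nu$-solution and a locally Lipschitz function $w$ with $w(t)\in T(q(t))$ for all $t$. Then $z=v-w$ satisfies
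\begin{equation}\label{energy}
d|z|_q\le\frac{z\cdot(f+u-M\dot w)+\frac12z^T\dot Mz}{|z|_q}\,dt,
\end{equation}
where the quotient is read as zero if $z=0$. In particular, $|z|_q$ has no upward jumps, and $d|v|_q\le c(c+|u|)\,dt$.
\end{lem}
\begin{proof}
The product rule gives $d|z|_q^2=(z+z^-)^TM\,dz+z^T\dot Mz\,dt$. The reactions contribute
\[
(v+v^-)\cdot\textstyle\sum_i\nabla h_i\,d\mu_i-2\sum_iw\cdot\nabla h_i\,d\mu_i .
\]
At a jump, the first term has mass $|v|_q^2-|v^-|_q^2\le0$. It vanishes on the set of continuity times of $v$, where $v\in T(q)\cap-T(q)$. The second term, with its sign, is nonpositive because $w\in T(q)$. We drop both terms, apply the chain rule to $(|z|_q^2+\delta)^{1/2}$, whose jumps are downward, and let $\delta\downarrow0$. The last statement is the case $w=0$.
\end{proof}

\begin{lem}\label{lemvar}
Let Assumption~\ref{assgen} hold. There is a $C_0$, depending only on $c$ and $L$, such that the following holds for every $\nu$-solution with $|v|,|u|\le L$ on $[t_1,t_2]$, where $t_2-t_1\le1$.
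\begin{itemize}
\item[1)] $\Var(v;(t_1,t_2])+\sum_i\mu_i((t_1,t_2])\le C_0$.
\item[2)] Let $\bar q\in Q$ and $\bar w\in T(\bar q)$, with $|\bar w|\le c^2L$ and $r:=|q(t_1)-\bar q|\le1$. If $I(q(t))\subseteq I(\bar q)$ on $[t_1,t_2]$, then
\begin{align}
|v(t_2)-\bar w|&\le c^2|v(t_1)-\bar w|+C_0(r+t_2-t_1),\label{stay}\\
\Var(v;(t_1,t_2])&\le C_0(|v(t_1)-\bar w|+r+t_2-t_1).\label{var}
\end{align}
\end{itemize}
\end{lem}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\section{Distance function design}\label{secdist}
The following assumption is used for the results on uniform tracking. It is not needed in Theorem~\ref{thmtrack}.

\begin{ass}\label{assnewton}
At every $q\in Q$, the vectors $\nabla h_i(q)$, $i\in I(q)$, are linearly independent. There are Lipschitz functions $e_i:Q\to[0,1]$ such that $G(q,v)=R_i(q,v)$ whenever $I(q)=\{i\}$, where
\[
R_i(q,v)=v+(1+e_i(q))\,\frac{\max(0,-\nabla h_i\cdot v)}{\nabla h_i^TM^{-1}\nabla h_i}\,M^{-1}\nabla h_i .
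\]
\end{ass}

Hence, single impacts obey Newton's law, while $G$ is still arbitrary at corners. For $i\in I(q)$, the map $R_i(q,\cdot)$ is nonexpansive in $|\cdot|_q$ and fixes every point of $T(q)$.

Consider successive impacts $v^{k+1}=R_{i_k}(q,v^k)$ with $i_k\in I(q)$; this is the relaxation method for linear inequalities \cite{ms}. The sequence is bounded, and its increments are $\ell_kM^{-1}\nabla h_{i_k}$ with $\ell_k\ge0$ and $\sum_{k<N}\ell_k\le\xi^TM(v^N-v^0)$. Therefore, it has a limit $v^\infty$, and
\begin{equation}\label{length}
\textstyle\sum_k|v^{k+1}-v^k|\le c^6|v^\infty-v^0| .
\end{equation}
We call $(i_k)$ \emph{fair} if it contains every element of $I(q)$ infinitely often. In that case $v^\infty\in T(q)$. Let $S_q(v^0)$ be the limit for the cyclic order, and let $S_q$ be the identity if $I(q)=\emptyset$. Then $S_q:\R^n\to T(q)$ is nonexpansive in $|\cdot|_q$ and fixes every point of $T(q)$.

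\begin{dfn}\label{dfnoi}
The impact law is \emph{order independent} if, for every $q\in Q$,
\[
S_q(R_i(q,v))=S_q(v)\quad\text{for all } v\in\R^n,\ i\in I(q),\qquad G(q,\cdot)=S_q\ \text{ on } -T(q).
\]
\end{dfn}

The first condition is equivalent to all fair sequences from a given velocity having the same limit. The second one says that an exactly simultaneous impact has this outcome too.

\begin{dfn}
For $x=(q,v)$ and $x'=(q',v')$ in $Q\times\R^n$, let
\begin{equation}\label{dist}
d(x,x')=\inf_{\bar q\in Q}\big(|q-\bar q|+|q'-\bar q|+|S_{\bar q}(v)-S_{\bar q}(v')|\big).
\end{equation}
\end{dfn}

The next lemma describes the passage of a solution through a corner, for any number of impacts. It shows that $S_{\bar q}(v)$ is almost conserved, and that the velocity quickly approaches this value.

\begin{lem}\label{lempass}
Let Assumptions~\ref{assgen} and \ref{assnewton} hold, let the impact law be order independent, and let $V\ge1$. There are $C,\delta_0>0$ such that the following holds for all $\bar q\in Q\cap V\B$, with $S=S_{\bar q}$.
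\begin{itemize}
\item[1)] If $q\in Q$, $|q-\bar q|\le\delta_0$, $I(q)\subseteq I(\bar q)$ and $|v|\le V$, then $|S(S_q(v))-S(v)|\le C|q-\bar q|$.
\item[2)] Consider a $\nu$-solution on $[0,\bar t]$ with $|v|,|u|\le V$ and $I(q(t))\subseteq I(\bar q)$. Let $r\ge\max(|q(0)-\bar q|,\nu)$ and $r+\bar t\le\delta_0$. Then, with $\bar w=S(v(0))$ and for $t\in[0,\bar t]$,
\begin{align}
|S(v(t))-\bar w|&\le C(r+t),\label{passa}\\
t\,|v(t)-\bar w|+|q(t)-\bar q-t\bar w|&\le C(r+t^2).\label{passb}
\end{align}
\end{itemize}
\end{lem}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{lem}\label{lemd}
Under Assumptions~\ref{assgen} and \ref{assnewton}, $d$ is symmetric and Lipschitz, and
\begin{itemize}
\item[1)] $|q-q'|\le d(x,x')\le|q-q'|+c^2|v-v'|$;
\item[2)] if $d(x,x')<\dist(q,\partial Q)$, then $|x-x'|\le d(x,x')$;
\item[3)] for an order independent law, $d(x,x')=0$ if and only if $q=q'$ and $S_q(v)=S_q(v')$.
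\end{itemize}
\end{lem}
\begin{proof}
The functions under the infimum in \eqref{dist} are symmetric and uniformly Lipschitz. The triangle inequality and the choice $\bar q=q$ give 1). In 2), only interior points $\bar q$ matter, and there $S_{\bar q}$ is the identity. If $d(x,x')=0$, then $q=q'$, and $S_{q_k}(v)-S_{q_k}(v')\to0$ for some $q_k\to q$. Applying $S_q$ and 1) of Lemma~\ref{lempass} yields $S_q(v)=S_q(v')$. The converse follows with $\bar q=q$.
\end{proof}

\begin{rmk}
In case 3), $d$ vanishes exactly on the pairs of states that jump to a common state. The function in \cite{bhsw} is the Euclidean distance to the set of such pairs, for a bounded number of jumps. Thus, \eqref{dist} adapts their construction to unboundedly many jumps.
\end{rmk}

\section{Tracking control law}\label{seclaw}
For gains $\lambda\ge1$ and $K\ge L$, and for a position error $y$ and a velocity error $w$, let
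\[
\rho(y)=\min(1,|y|^{1/2}),\qquad\Phi(y)=\lambda\rho(y)\frac{y}{|y|},\qquad s(y,w)=w+\Phi(y),
\]
with $\Phi(0)=0$. Note that $|\Phi(y)-\Phi(y')|\le2\lambda|y-y'|^{1/2}$. The control law is $u=\kappa(x-x_d)$, with
\begin{equation}\label{law}
\kappa(y,w)=-K\,\frac{s(y,w)}{\max(|s(y,w)|,\rho(y))}\qquad\text{for }(y,w)\ne0 .
\end{equation}
It is bounded by $K$ and continuous away from the origin. At the origin, we allow every value in $\kappa(0,0):=K\B$, as is usual for sliding modes. From $s\cdot\kappa\le-K(|s|-\rho)$, we obtain
\begin{equation}\label{key}
z\cdot u\le-(K-L)|z|+K\big(2|z-s(y,w)|+\rho(y)\big)\quad\text{for all }z\in\R^n,\ u\in\kappa(y,w)+L\B .
\end{equation}

\begin{dfn}\label{dfncl}
Given $x_d\in\cR_L$, a \emph{closed-loop solution of accuracy $\nu$} is a $\nu$-solution $x$ on $[t_0,\infty)$ with $|u|\le K+L$ and the following property. There is a measurable set $\cN$, with $\meas(\cN\cap[t,t+1])\le\nu$ for all $t$, such that for $t\notin\cN$,
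\[
u(t)\in\kappa(\hat y,\hat w)+L\B\quad\text{for some }(\hat y,\hat w)\in x(t)-x_d(t)+\nu\B .
\]
For $\nu=0$, we simply speak of a \emph{closed-loop solution}.
\end{dfn}

Hence, a disturbance force of size $L$ is always allowed. For $\nu>0$, measurement errors are allowed as well, and these may be arbitrary on a small set of times. Our results hold for all closed-loop solutions, and the following lemma provides their existence.

\begin{lem}\label{lemexist}
Let Assumption~\ref{assgen} hold, and let the $h_i$ be affine or the active gradients be linearly independent. For each $x_d\in\cR_L$, each admissible initial state and each $\epsilon>0$, there is a solution on $[t_0,\infty)$ with $u\in\kappa(x-x_d)+\epsilon\B$ almost everywhere. If Assumption~\ref{assnewton} holds and the impact law is order independent, then $\epsilon=0$ can be taken. The same statements hold for any bounded continuous feedback of $(t,x)$.
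\end{lem}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\section{Lyapunov estimates near the reference}\label{seclyap}
In this section, Assumption~\ref{assgen} is in force, and $\eta:=1/(200c^4)$. By \emph{sufficiently large gains} we mean that $\lambda$ exceeds a bound depending on $c,L$, and that $K$ exceeds a bound depending on $c,L,\lambda$. In particular, we require
\begin{equation}\label{gains}
\lambda\ge1/\eta,\qquad\lambda^2\ge8L^2/\eta,\qquad3C_0\le\eta\lambda^2/128 .
\end{equation}
We first show that a shrinking neighbourhood of a nearly straight curve is invariant.

\begin{lem}\label{lemfunnel}
For sufficiently large gains, the following holds. Let $J$ be an interval with $t_0=\min J$, and let $\omega:J\to(0,\eta\lambda]$ be affine with $-\lambda^2/8\le\dot\omega\le0$. Let $p$ be a $2L$-Lipschitz curve in $Q$, and let $w_0\in\R^n$ satisfy
\begin{equation}\label{straight}
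|p(t+\sigma)-p(t)-\sigma w_0|\le\eta\sigma\omega(t)\quad\text{for }t\in J,\ 0\le\sigma\le\omega(t)/\lambda^2 .
\end{equation}
Consider a $\nu$-solution with $|u|\le K+L$, and put $y=q-p$ and $s_0=v-w_0+\Phi(y)$. Suppose that
\begin{equation}\label{input}
s_0\cdot u\le-(K-L)|s_0|+K(\rho(y)+3\eta\omega)
\end{equation}
on $J$, outside a set $\cN\subset J$ with $K\meas\cN\le\eta\inf_J\omega$. If $\lambda|y|^{1/2}\le\eta\omega$ and $|v-w_0|\le2\eta\omega$ at $t_0$, then $\lambda|y|^{1/2}\le\omega$ and $|v-w_0|\le2\omega$ on $J$.
\end{lem}
\begin{proof}
Define the locally Lipschitz functions
\[
\sigma=\frac{\max(\lambda|y|^{1/2},\eta\omega)}{\lambda^2},\qquad w=w_0-\frac y\sigma+3c\eta\omega\,\xi(q),
\]
and let $z=v-w$. Consider an interval starting at $t_0$ on which
\begin{equation}\label{boot}
\lambda|y|^{1/2}\le\omega,\qquad|z|_q\le\omega/(4c).
\end{equation}
There, $|y|\le\eta^2$, $\rho(y)\le\eta\omega$, $\sigma\le\omega/\lambda^2$ and $|y|/\sigma\le\omega$. If $\lambda|y|^{1/2}\ge\eta\omega$, then $y/\sigma=\Phi(y)$. Otherwise, these two vectors have the same direction and norm at most $\eta\omega$. Since \eqref{straight} gives $|\dot p-w_0|\le\eta\omega$ almost everywhere, we find
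\begin{equation}\label{aux}
|s_0-z|\le4c^2\eta\omega,\qquad|v-w_0|\le2\omega,\qquad|\dot y+y/\sigma|\le\omega/4+4c^2\eta\omega\le\omega/2 .
\end{equation}
At $t_0$, we have $|z|\le6c^2\eta\omega$, and hence $|z|_q\le\omega/(8c)$.

We first verify that the first bound in \eqref{boot} implies $w\in T(q)$. Let $i\in I(q(t))$ and $\Delta=p(t+\sigma)-q(t)$. As $p(t+\sigma)\in Q$, Taylor's formula gives $\nabla h_i(q)\cdot\Delta\ge-\frac c2|\Delta|^2$. Moreover,
\[
|\Delta|^2/\sigma\le8L^2\sigma+2|y|^2/\sigma\le3\eta\omega,\qquad|\Delta/\sigma-(w_0-y/\sigma)|\le\eta\omega .
\]
Hence, $\nabla h_i\cdot(w_0-y/\sigma)\ge-3c\eta\omega$, so that $\nabla h_i\cdot w\ge0$.

Next, we improve the second bound in \eqref{boot}. From $|\dot y|\le2\omega$ and $\sigma\ge\eta\omega/\lambda^2$, we get $|\dot y|/\sigma\le2\lambda^2/\eta$. In the two cases of the maximum that defines $\sigma$, the term $|y\dot\sigma|/\sigma^2$ is at most $|\dot y|/(2\sigma)$ and $\eta\lambda^2/8$, respectively. Also, $|v|\le2L+3\lambda$. Thus, $\dot w$ is bounded in terms of $c,L,\lambda$. By Lemma~\ref{lemenergy}, the function $\psi=|z|_q-\omega/(8c)$ satisfies
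\[
d\psi\le(z\cdot u/|z|_q+C_\lambda)\,dt,
\]
with $C_\lambda$ depending only on $c,L,\lambda$. For large $K$, this gives $d\psi\le2cK\,dt$. If $\psi>0$ and $t\notin\cN$, then $|z|\ge\omega/(8c^2)$, and \eqref{input} and \eqref{aux} give
\[
z\cdot u\le-(K-L)|z|+2K|z-s_0|+4K\eta\omega\le-(K-L)|z|+12c^2K\eta\omega\le-(K/2-L)|z| .
\]
For large $K$, we therefore have $d\psi\le0$ at these times. As $\psi(t_0)\le0$, it follows that $\psi\le2cK\meas\cN\le\omega/(16c)$, that is, $|z|_q\le3\omega/(16c)$.

Finally, if $\lambda|y|^{1/2}\ge3\omega/4$, then \eqref{aux} gives $\frac d{dt}|y|\le-\omega/4$, whereas $\frac d{dt}(3\omega/(4\lambda))^2\ge-9\omega/64$. Hence, $\lambda|y|^{1/2}\le3\omega/4$ throughout.

Both bounds in \eqref{boot} have been improved by a factor $3/4$. The improved bounds persist at the right end of the interval, if it lies in $J$, since $y$ is continuous and $|z|_q$ cannot jump upwards there. By right-continuity, \eqref{boot} then holds on all of $J$, and \eqref{aux} completes the proof.
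\end{proof}

We now centre this neighbourhood at a well-chosen instant. Below, $y=q-q_d$.

\begin{lem}\label{lemcapture}
For sufficiently large gains, the following holds. Let $x_d\in\cR_L$, let $x$ be a closed-loop solution of accuracy $\nu$, and put $\omega_0=(K+7\lambda)\sqrt\nu/\eta$. Let $0<\tau\le\eta/\lambda$ satisfy $\omega_0\le\lambda^2\tau/2$ and
\begin{equation}\label{capture}
\lambda|y(t_0)|^{1/2}+|v(t_0)-v_d(t_0)|+\Var(v_d;(t_0,t_0+3\tau])\le\eta\lambda^2\tau/64 .
\end{equation}
Then there is a $t^*\in[t_0+\tau,t_0+2\tau]$ such that $|x(t^*)-x_d(t^*)|\le3\omega_0$, and $|x-x_d|\le3\lambda^2\tau$ on $[t_0,t^*]$.
\end{lem}
\begin{proof}
Let $\beta$ be the restriction of $|dv_d|$ to $(t_0,t_0+3\tau]$. The maximal inequality \cite[Theorem~7.4]{rud} states that, for every $a>0$,
\[
\meas\Big\{t\ \Big|\ \sup_{r>0}\frac{\beta([t-r,t+r])}{2r}>a\Big\}\le\frac{3\beta(\R)}a .
\]
For $a=\eta\lambda^2/16$, the right-hand side is at most $3\tau/4$. Choose $t^*\in[t_0+\tau,t_0+2\tau]$ outside this set. With $w_0=v_d(t^*)$, we obtain
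\begin{equation}\label{good}
|v_d(t')-w_0|\le\eta\lambda^2|t'-t^*|/8\qquad\text{for all }t'\in[t_0,t_0+3\tau].
\end{equation}
We apply Lemma~\ref{lemfunnel} with $p=q_d$ and $\omega(t)=\lambda^2(t^*-t)/8+\omega_0$. We take $J=[t_0,t^*]$ if $\nu>0$, and $J=[t_0,t^*)$ if $\nu=0$. Note that $\omega\le\lambda^2\tau\le\eta\lambda$.

If $t\in J$ and $t\le t'\le t+\omega(t)/\lambda^2$, then $t'\le t^*+\omega_0/\lambda^2\le t_0+3\tau$ and $|t'-t^*|\le8\omega(t)/\lambda^2$. Hence, \eqref{good} gives $|v_d(t')-w_0|\le\eta\omega(t)$, which implies \eqref{straight}. For $t\notin\cN$, we have
\[
|s_0-s(\hat y,\hat w)|\le\eta\omega+\nu+2\lambda\sqrt\nu,\qquad\rho(\hat y)\le\rho(y)+\sqrt\nu .
\]
Thus, \eqref{key} and $7\lambda\sqrt\nu\le\eta\omega_0$ give \eqref{input}. Moreover, $K\meas(\cN\cap J)\le K\nu\le\eta\omega_0$. The conditions at $t_0$ follow from \eqref{capture} and $\omega(t_0)\ge\lambda^2\tau/8$.

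We conclude that $|x-x_d|\le3\omega$ on $J$, which proves the lemma for $\nu>0$. For $\nu=0$, letting $t\uparrow t^*$ gives $q(t^*)=q_d(t^*)$ and $v^-(t^*)=v_d^-(t^*)$. Then \eqref{jump} yields $x(t^*)=x_d(t^*)$.
\end{proof}

\section{Tracking control problems}\label{sectrack}
\subsection*{Exact tracking for every impact law}
\begin{thm}\label{thmtrack}
Let Assumption~\ref{assgen} hold and let $L\ge1$. For sufficiently large gains, the following statements hold for every $x_d\in\cR_L$ and every closed-loop solution $x$ on $[0,\infty)$.
\begin{itemize}
\item[1)] If $x(t_0)=x_d(t_0)$ for some $t_0$, then $x(t)=x_d(t)$ for all $t\ge t_0$.
\item[2)] For every $\epsilon>0$, there is a $\delta>0$, depending on $x_d$ but not on $x$, such that $|x(0)-x_d(0)|\le\delta$ implies $|x(t)-x_d(t)|\le\epsilon$ for all $t\ge0$.
\item[3)] If $|q(0)-q_d(0)|\le(\eta^2/256)^2$ and $|v(0)|\le L$, then $x(t)=x_d(t)$ for all $t\ge1$.
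\item[4)] If $Q$ is convex, then, for every initial state, $x(t)=x_d(t)$ for all
\begin{equation}\label{settle}
t\ge C(1+|q(0)-q_d(0)|+|v(0)|^2),
\end{equation}
where $C$ depends only on $c$, $L$ and the gains.
\end{itemize}
If $Q$ is only connected, then there is a causal start-up control of finite duration, bounded by $K$, after which \eqref{law} achieves $x=x_d$ in finite time, from every initial state.
\end{thm}
\begin{proof}
Fix a time $t$. For small $\tau$, we have $I(q_d(t'))\subseteq I(q_d(t))$ on $[t,t+3\tau]$. Then \eqref{var}, with $(\bar q,\bar w)=x_d(t)$, and \eqref{gains} give
\begin{equation}\label{right}
\Var(v_d;(t,t+3\tau])\le3C_0\tau\le\eta\lambda^2\tau/128 .
\end{equation}
Let $E=\{t\ge t_0\mid x(t)=x_d(t)\}$. By \eqref{right} and Lemma~\ref{lemcapture}, every point of $E$ is a limit of larger points of $E$. If $t_k\uparrow t$ with $t_k\in E$ and $t_k<t$, then the positions and the left velocities agree at $t$, so that $t\in E$ by \eqref{jump}. For any $\bar t>t_0$, the supremum of $E\cap[t_0,\bar t]$ therefore lies in $E$ and equals $\bar t$. This proves 1).

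For 2), choose $\tau\le\eta/\lambda$ such that \eqref{right} holds at $t=0$ and $3\lambda^2\tau\le\epsilon$. For small $\delta$, \eqref{capture} holds, and the claim follows from Lemma~\ref{lemcapture} and 1).

For the other statements, take $\tau=\eta/\lambda$. By 1) of Lemma~\ref{lemvar}, for large $\lambda$, condition \eqref{capture} holds at every time at which
\begin{equation}\label{region}
\lambda|y|^{1/2}+|v-v_d|\le\eta^2\lambda/128 .
\end{equation}
This gives 3) when $2L\le\eta^2\lambda/256$. For the global statements, it suffices to make the left-hand side of \eqref{region} smaller than a constant that depends only on $c$ and $L$.

Let $Q$ be convex. For later use, we allow any accuracy $\nu$ with $\nu+2\lambda\sqrt\nu\le1$ and $(2cK+1)\nu\le\frac12$. Suppose that a function $\psi$ satisfies $d\psi\le2cK\,dt$, and $d\psi\le-dt$ at the times outside $\cN$ at which $\psi>a$. Integrating from the last time at which $\psi\le a$, or from $t'$ if there is none, we find
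\begin{equation}\label{compare}
\psi(t)\le\max\big(a,\psi(t')-\tfrac12(t-t')\big)+\tfrac12\qquad\text{for }t\ge t' .
\end{equation}
First, take $\psi=|v|_q$. As $|v-s(\hat y,\hat w)|\le L+\lambda+1$, inequality \eqref{key} gives $v\cdot u\le-(K/2-L)|v|$ outside $\cN$ when $|v|\ge4L+4\lambda+6$. For large $K$, Lemma~\ref{lemenergy} and the third item of Assumption~\ref{assgen} then give \eqref{compare} with $a=c(4L+4\lambda+6)$. Hence, after a time $C(1+|v(0)|)$, the speed is bounded in terms of $c,L,\lambda$. Meanwhile, $|y|$ grows by at most $C(1+|v(0)|^2)$.

Next, let $\Psi(y)=\lambda y/\max(1/\lambda,|y|^{1/2},|y|)$. This function is Lipschitz, $|\Psi-\Phi|\le1$, and $\Psi(y)=\Phi(y)$ if $\lambda\rho(y)\ge1$. By convexity, $-\Psi(y)\in T(q)$. For $z=v+\Psi(y)$, we have $|z-s(\hat y,\hat w)|\le L+2$. Thus, $z\cdot u\le-(K/2-L)|z|$ outside $\cN$ when $|z|\ge4L+10$. The other terms in \eqref{energy} are now bounded in terms of $c,L,\lambda$. For large $K$, \eqref{compare} applies to $\psi=|z|_q$ with $a=c(4L+10)$. After a further bounded time, $|z|\le b:=c^2(4L+10)+c$.

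Since $\dot y=z-\Psi(y)-v_d$, we then have $\frac d{dt}|y|\le-1$ whenever $\lambda\rho(y)\ge b+L+1$. If $\lambda>b+L+1$, we arrive at $\lambda|y|^{1/2}\le b+L+1$ and $|v-v_d|\le2(b+L)+1$ within a time of the form \eqref{settle}. This proves 4).

Finally, let $Q$ be connected. For $q\in Q$, small $\epsilon>0$ and $q'\in Q$ sufficiently close to $q$, the polygonal path through $q$, $q+\epsilon\xi(q)$, $q'+\epsilon\xi(q)$ and $q'$ lies in $Q$. Hence, any two points are joined by a polygonal path in $Q$. First, apply $u=-Kv/\max(|v|,1)$. By Lemma~\ref{lemenergy}, $|v(t_1)|\le1$ at some finite time $t_1$. Let $p$ run with speed $2L$ along a path in $Q$ from $q(t_1)$ to $q_d(0)$, arriving at a time $t_2$. Put $p(t)=q_d(\min(2(t-t_2),t))$ for $t\ge t_2$. On $[t_1,2t_2]$, apply
\[
u=-Ks_0/\max(|s_0|,1),\qquad s_0=v+\Phi(q-p).
\]
In both stages, a disturbance in $L\B$ may be added. For large $\lambda$, Lemma~\ref{lemfunnel} applies with $w_0=0$ and $\omega\equiv2L/\eta$. At time $2t_2$, we have $p=q_d$, and the left-hand side of \eqref{region} is at most $6L/\eta+L$. Switching to \eqref{law} at this time completes the proof.
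\end{proof}

\subsection*{Uniform and robust tracking}
In 2) of Theorem~\ref{thmtrack}, $\delta$ is so small that the plant meets the reference before the reference reaches a new constraint. This cannot be guaranteed uniformly in the initial time, nor in the presence of measurement errors. The next theorem determines when a uniform estimate is possible. Let $\bar m=\max_{q\in Q}\#I(q)$ and $\alpha=2^{-\bar m-1}$.

\begin{thm}\label{thmiff}
Under Assumptions~\ref{assgen} and \ref{assnewton}, the following statements are equivalent.
\begin{itemize}
\item[1)] The impact law is order independent.
\item[2)] For every $L\ge1$, there is a $K'$ such that for every $\epsilon>0$ there is a $\delta>0$ with the following property. For every $x_d\in\cR_L$ and every admissible initial state within distance $\delta$ of $x_d(0)$, \emph{some} solution with $|u|\le K'$ satisfies $|q-q_d|\le\epsilon$ on $[0,1]$.
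\item[3)] For every $L\ge1$, gains as in Theorem~\ref{thmtrack} and every $V>0$, there are $C,\delta>0$ with the following property. Let $x_d\in\cR_L$, and let $x$ be \emph{any} closed-loop solution of accuracy $\nu\le\delta$ with $|v(t_0)|\le V$ and $d_0:=d(x(t_0),x_d(t_0))\le\delta$. Then
\begin{equation}\label{iss}
d(x(t),x_d(t))\le\max\big(0,\,Cd_0^{\alpha}-(t-t_0)\big)+C\nu^{\alpha/2}\qquad\text{for all }t\ge t_0 .
\end{equation}
\end{itemize}
If these statements hold, $Q$ is convex and $\nu$ is sufficiently small, then, for every initial state, $d(x(t),x_d(t))\le C\nu^{\alpha/2}$ at all times satisfying \eqref{settle}.
\end{thm}
\begin{proof}
\emph{1) implies 3).} We may assume $V\ge L+1$. Let $\epsilon\ge\max(d_0,\nu)$ be positive and small, and measure time from $t_0$. We claim that there is a $t^*$ with
\begin{equation}\label{step}
\sqrt\epsilon\le t^*\le C\epsilon^\alpha,\qquad d(x,x_d)\le C\epsilon^\alpha\ \text{ on }[0,t^*],\qquad|x(t^*)-x_d(t^*)|\le C\sqrt\nu .
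\end{equation}
By Lemma~\ref{lemenergy}, both speeds are bounded on $[0,1]$ by a constant $V'$. By \eqref{dist}, there is a $q'\in Q$ with
\[
|q(0)-q'|+|q_d(0)-q'|+|S_{q'}(v(0))-S_{q'}(v_d(0))|\le2\epsilon .
\]

We first separate the nearby constraints from the remote ones. For a constant $\Gamma\ge1$ to be chosen, let $\Lambda=c(2+V'(1+3\Gamma))$, $r_0=\epsilon$ and $r_{j+1}=\Lambda\sqrt{r_j}$. This sequence increases, and $r_j\le\Lambda^2\epsilon^{2^{-j}}$. By compactness, for small $\epsilon$, the constraints with $h_i(q')\le r_{\bar m+1}$ are all active at one point of $Q$, which is as close to $q'$ as we wish. In particular, there are at most $\bar m$ of them. Hence, one of the intervals $(r_j,r_{j+1}]$, $0\le j\le\bar m$, contains no value $h_i(q')$. Put $r=r_j$, so that $\epsilon\le r\le\Lambda^2\epsilon^{2\alpha}$.

By linear independence, these constraints can be used as local coordinates, with bounds that are uniform on compact sets. Setting those with $h_i(q')\le r$ to zero, we obtain $\bar q\in Q$ with
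\[
I(\bar q)=\{i\mid h_i(q')\le r\},\qquad|\bar q-q'|\le Cr .
\]
All other constraints satisfy $h_i(q')>\Lambda\sqrt r$. By the choice of $\Lambda$, neither $q$ nor $q_d$ touches them during $[0,(1+3\Gamma)\sqrt r]$. Thus, Lemma~\ref{lempass} applies to both solutions on this interval, for $\epsilon$ sufficiently small in terms of $\Gamma$. Until $\Gamma$ is fixed, the constants $C$ do not depend on it.

Let $S=S_{\bar q}$ and $\bar w=S(v_d(0))$. Part 1) of Lemma~\ref{lempass}, applied at $q'$, gives $|S(v(0))-\bar w|\le Cr$. At time $t_1=\sqrt r$, \eqref{passb} then yields
\[
|y(t_1)|\le Cr,\qquad|v(t_1)-\bar w|+|v_d(t_1)-\bar w|+|q_d(t_1)-\bar q|\le C\sqrt r .
\]
Let $\tau=\Gamma\sqrt r$. By \eqref{var} and \eqref{gains}, the left-hand side of \eqref{capture}, taken at $t_1$, is at most
\[
C\sqrt r+3C_0\tau\le C\sqrt r+\eta\lambda^2\tau/128 .
\]
Since also $\nu\le r$, we can fix $\Gamma$ so large that Lemma~\ref{lemcapture} applies at $t_1$, for all small $\epsilon$. It provides $t^*\in[t_1+\tau,t_1+2\tau]$ with $|x(t^*)-x_d(t^*)|\le C\sqrt\nu$. Using $\bar q$ in \eqref{dist}, together with \eqref{passa}, we get $d(x,x_d)\le C\sqrt r$ on $[0,t^*]$. This proves \eqref{step}.

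We apply \eqref{step} with $\epsilon=\max(d_0,\nu)$. If $\nu=0$, then $x=x_d$ after $t^*$ by Theorem~\ref{thmtrack}; if also $d_0=0$, then $x=x_d$ from the start, by Lemma~\ref{lemd}. If $\nu>0$ is small, then $|v(t^*)|\le L+1$, and \eqref{step} can be applied again and again with $\epsilon=C\sqrt\nu$. Each step lasts at least $\sqrt\epsilon$, so that $d\le C\nu^{\alpha/2}$ for all later times. Enlarging $C$ gives \eqref{iss}.

For convex $Q$, the proof of Theorem~\ref{thmtrack} shows that \eqref{region} is reached for small $\nu$ as well. Lemma~\ref{lemcapture} and \eqref{iss} then give the last statement of the theorem.

\emph{3) implies 2).} This follows from Lemma~\ref{lemexist} and 1) of Lemma~\ref{lemd}.

\emph{2) implies 1).} Fix $\bar q\in Q$. A \emph{$w$-family} is a sequence $X=(x^k)$ of solutions on a common interval $[0,\bar t]$, $0<\bar t\le1$, with uniformly bounded inputs and with $x^k(0)\to(\bar q,w)$. Such families exist for every $w\in\R^n$, by Lemma~\ref{lemexist} with initial positions in the interior of $Q$. A time shift of a solution is a solution with a modified bounded input, since the change in $f$ can be absorbed in $u$. For $a\in\R^n$, let
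\[
D(X,a)=\limsup_{t\downarrow0}\,\limsup_{k\to\infty}\frac{|q^k(t)-\bar q-ta|}t .
\]
The function $D(X,\cdot)$ has at most one zero. Integrating \eqref{stay} gives, for every $w$-family and whatever the bound on its inputs,
\begin{equation}\label{outcome}
D(X,a)\le c^2|w-a|\qquad\text{for }a\in T(\bar q).
\end{equation}

We claim that for every $w$-family $X$ and $i\in I(\bar q)$, there is an $R_i(\bar q,w)$-family $X'$ with $D(X',\cdot)=D(X,\cdot)$. We may assume $\nabla h_i(\bar q)\cdot w<0$. Continue each $x^k$ after $\bar t$ by tracking the constant reference $(q^k(\bar t),0)$, which has input $-f(t,q^k(\bar t),0)$. By Lemma~\ref{lemexist} and 3) of Theorem~\ref{thmtrack}, the continued solutions belong to a single class $\cR_L$. Choose interior points $p_k\to\bar q$ with
\[
h_i(p_k)=k^{-2},\qquad h_j(p_k)=k^{-1}\quad\text{for }j\in I(\bar q)\setminus\{i\}.
\]
As $|(p_k,w)-x^k(0)|\to0$, statement 2) provides solutions $\tilde x^k$ from $(p_k,w)$, with uniformly bounded inputs, such that $\tilde q^k-q^k\to0$ uniformly on $[0,1]$. For large $k$, the first contact of $\tilde x^k$ occurs at a time $t_k=O(k^{-2})$ and involves only constraint $i$. The velocities before this contact tend to $w$, and those after it tend to $R_i(\bar q,w)$. The shifted solutions $\tilde x^k(t_k+\cdot)$ form the required family.

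Now let $X$ be a $w$-family, and let $w^l\to a$ be the velocities along any fair sequence of impacts from $w$. Applying the claim $l$ times and using \eqref{outcome}, we find $D(X,a)\le c^2|w^l-a|$ for every $l$. Hence, $D(X,a)=0$. Consequently, all fair sequences from $w$ have the same limit $S_{\bar q}(w)$, and this is the zero of $D(X,\cdot)$ for every $w$-family.

Finally, let $w\in-T(\bar q)$. In coordinates in which the active constraints are linear, a straight line reaches $\bar q$ with velocity $w$ at some time $\bar t>0$. It is a solution with bounded input and no reaction. Continue it from $(\bar q,G(\bar q,w))$ by Lemma~\ref{lemexist}. Its shifts by $\bar t-1/k$ form a $w$-family $X$ with $D(X,G(\bar q,w))=0$. Thus, $G(\bar q,w)=S_{\bar q}(w)$.
\end{proof}

\begin{rmk}\label{rmklocal}
The proof of \eqref{iss} uses Definition~\ref{dfnoi} only at points close to the path of $q_d$. Under Assumptions~\ref{assgen} and \ref{assnewton}, \eqref{iss} therefore holds for the references that keep a given positive distance from the points where order independence fails.
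\end{rmk}

\begin{rmk}
Velocity measurements can be avoided in \eqref{iss}. Let $y$ be sampled with period $h$, and use $\hat y=y(kh)$ and $\hat w=(y(kh)-y((k-1)h))/h$ on $[kh,(k+1)h)$. During each step \eqref{step}, the speeds are bounded a priori, so that $|\hat y-y|\le Ch$. The error in $\hat w$ at time $t$ is at most $\Var(v-v_d;(t-2h,t])$. Apart from an initial interval of length $2h$, its integral over the step is at most $Ch$, by Lemma~\ref{lemvar}. By Chebyshev's inequality, the accuracy during the step is $\nu=C\sqrt h$.
\end{rmk}

\subsection*{Continuous feedback does not suffice}
\begin{thm}\label{thmnogo}
Let $Q=[0,\infty)$, $M=1$, $f=0$ and $G(0,v)=-ev$ with $e\in(0,1]$. No continuous feedback $u=k(x,x_d,u_d)$ has the following property: for every $\epsilon>0$ there is a $\delta>0$ such that, for all $x_d\in\cR_1$, all solutions with $|x(0)-x_d(0)|\le\delta$ satisfy $|q-q_d|\le\epsilon$ as long as they exist.
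\end{thm}
\begin{proof}
Suppose that $k$ has this property. Let the reference fall from a state $x=(q,0)$, with $q>0$ small, under a constant input $a\in[-1,0)$. By Peano's theorem, there is a local solution with feedback $k$ from the same state, and it has to coincide with the reference. Hence, $k(x,x,a)=a$ and, by continuity, $k(0,0,a)=a$.

Let $g=e^2/16$. Choose $\epsilon>0$ such that $k(x,0,-g)\in[-2g,-g/2]$ and $k(x,0,-1)\in[-2,-\frac12]$ whenever $0\le q\le2\epsilon$ and $|v|\le3\sqrt\epsilon$. The reference $x_d\equiv0$ is a solution for every input $u_d\le0$. Starting from $(0,v_0)$, with $0<v_0\le\min(\delta,\sqrt\epsilon)$, we construct a solution and a piecewise constant signal $u_d$ by taking $u_d=-g$ while the plant rises and $u_d=-1$ while it falls. As long as $q\le\epsilon$, the speed is at most $2\sqrt\epsilon$. A flight with initial speed $v$ reaches a height $H\ge v^2/(4g)$, and the squared speed after the next impact is at least $e^2H\ge4v^2$. The speed thus at least doubles with every bounce, which contradicts $q\le\epsilon$.
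\end{proof}

\section{Examples}\label{secex}
\subsection*{Systems with a single constraint}
If at most one constraint is active at each point, then Newton's law is order independent, because $S_q=R_i(q,\cdot)$ is idempotent. Hence, Theorem~\ref{thmtrack} and \eqref{iss} hold for all restitution coefficients in $[0,1]$, in any dimension and for curved constraints. In particular, \eqref{law} globally stabilises every trajectory in $\cR_L$ of the bouncing ball of \cite{bhsw}. With dissipative impacts, this includes trajectories that come to rest after infinitely many bounces and later take off again. The same holds for the impact oscillator of \cite{bhsw}, once the spring force is compensated in the input.

\subsection*{Order independent corners}
Let $n_i=M^{-1}\nabla h_i$, with angles measured in the inner product defined by $M(q)$. In the following three cases, which are familiar from \cite{bal,pao,lan}, the first condition of Definition~\ref{dfnoi} holds at $q$. It then remains to take $G=S_q$.
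\begin{itemize}
\item The $n_i$ are pairwise orthogonal, and the $e_i$ are arbitrary. Then the maps $R_i$ commute and are idempotent.
\item All $e_i$ equal $1$, and all dihedral angles have the form $\pi/k$ with $k$ an integer. Then $T(q)$ is a chamber of a finite reflection group, and every orbit meets it exactly once.
\item All $e_i$ equal $0$, and $n_i^TMn_j\le0$ for $i\ne j$. Write the projection onto $T(q)$ as $Pv=v+\sum_j\ell_jn_j$ with $\ell_j\ge0$. From $n_i^TMPv\ge0$, we get $R_i(q,v)=v+an_i$ with $0\le a\le\ell_i$. The optimality conditions of the projection give $PR_i=P$, and hence $S_q=P$.
\end{itemize}

\subsection*{Polygonal billiards}
Consider a unit mass in a convex polygon, with elastic impacts on the edges and any law at the vertices that satisfies Assumption~\ref{assgen}. By Theorem~\ref{thmtrack}, the static law \eqref{law} tracks every reference in $\cR_L$ globally and in finite time, for every shape of the table. By Remark~\ref{rmklocal}, tracking is robust for references that stay away from the vertices.

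At a vertex with angle $\theta$, let $-v$ make an angle $\phi\in(0,\theta)$ with one edge. By unfolding, the two alternating sequences of reflections end in velocities at the angles $\dist(\phi\pm\pi,2\theta\mathbb Z)$ from that edge. These agree for all $\phi$ exactly when $\pi/\theta$ is an integer. By Theorem~\ref{thmiff}, uniform tracking of all trajectories by bounded forces is therefore possible precisely for rectangles and for the triangles with angles
\[
(\tfrac\pi3,\tfrac\pi3,\tfrac\pi3),\qquad(\tfrac\pi2,\tfrac\pi4,\tfrac\pi4),\qquad(\tfrac\pi2,\tfrac\pi3,\tfrac\pi6),
\]
with $G=S_q$ at the vertices. These are also the tables whose uncontrolled billiard flow is continuous \cite{lan}.

\section{Conclusion}\label{secconcl}
For fully actuated frictionless systems with unilateral constraints, one bounded feedback tracks every trajectory within given bounds exactly after a finite time. For independent constraints with Newton restitution, the only obstruction to uniform and robust tracking is a dependence of simultaneous impacts on their order. Accumulations of impacts, grazing and persistent contact are no obstruction.

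The required gains are large, and we do not claim that the exponent $\alpha$ is optimal. For order dependent laws, existence of closed-loop solutions has been shown only up to an arbitrarily small input tolerance, under the hypotheses of Lemma~\ref{lemexist}. Friction and underactuation are not covered.

\appendix
\section{Proofs}\label{app}
\begin{proof}[Proof of Lemma~\ref{lemvar}]
Here, $C$ depends only on $c$ and $L$. The function $t\mapsto M(q)\xi(q)$ is $C$-Lipschitz, so that \eqref{flow} gives $d(\xi^TMv)\ge\sum_id\mu_i-C\,dt$. We integrate this and use $|dv|\le C(dt+\sum_id\mu_i)$ to find
\begin{equation}\label{varbasic}
\Var(v;(t_1,t_2])+\textstyle\sum_i\mu_i((t_1,t_2])\le C(|v(t_2)-v(t_1)|+t_2-t_1),
\end{equation}
which proves 1). For 2), let
\[
w(t)=\bar w+c^3L\big(r+L(t-t_1)\big)\xi(q(t)).
\]
For $i\in I(q(t))\subseteq I(\bar q)$, we have $\nabla h_i(q)\cdot\bar w\ge-c|q-\bar q||\bar w|$. Hence, $w(t)\in T(q(t))$. As $w$ and $\dot w$ are bounded by $C$, Lemma~\ref{lemenergy} gives $d|v-w|_q\le C\,dt$. This yields \eqref{stay}, and \eqref{var} follows with \eqref{varbasic}.
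\end{proof}

\begin{proof}[Proof of Lemma~\ref{lempass}]
Near any point of $Q$, the constraints that are active there can be completed to a $C^2$ coordinate system, on a domain where all other constraints are positive. Finitely many such charts, with bounded derivatives, cover $Q\cap V\B$. We take $\delta_0\le1$ so small that each statement concerns a single chart. In a chart, \eqref{sys} keeps its form, with a Lipschitz mass matrix and with forces that are bounded for bounded velocities. The maps $R_i$ and $S_q$ transform covariantly. Returning to the original coordinates changes velocities by $O(|q-\bar q|)$ and positions by $O(|q-\bar q|^2)$, relative to the linearisation of the chart at $\bar q$. These errors are within the stated bounds. Thus, we may assume $h_i(q)=q_i$ for $i\in I(\bar q)$.

In these coordinates, $R_i(q,v)=v+\max(0,-v_i)a_i(q)$, where $a_i$ is Lipschitz and $|a_i|\ge1$. Since $S(v)=S(R_i(\bar q,v))$ and $S$ is Lipschitz, we have
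\[
|S(R_i(q,v))-S(v)|\le C|q-\bar q|\,|R_i(q,v)-v|\qquad\text{for }i\in I(q)\subseteq I(\bar q).
\]
Summing along the cyclic sequence and using \eqref{length}, we obtain
\begin{equation}\label{almost}
|S(S_q(v))-S(v)|\le C|q-\bar q|\,|S_q(v)-v| ,
\end{equation}
which proves 1).

For 2), we first show that $|dv|\le C\,dt$ on the set of continuity times of $v$. For $A\subseteq I(\bar q)$, let $Z_A$ be the set of those positive continuity times at which $I(q(t))=A$. There, $v_i=0$ for $i\in A$. The non-atomic part of the derivative of a function of bounded variation vanishes on each level set of the function \cite[Proposition~3.92]{afp}. Hence, the rows $A$ of $dv$ give, on $Z_A$,
\[
0=(M^{-1}(f+u))_A\,dt+(M^{-1})_{AA}\,d\mu_A .
\]
The matrix $(M^{-1})_{AA}$ is uniformly positive definite, and the other reactions vanish on $Z_A$. Therefore, $|dv|\le C\,dt$ on $Z_A$.

At a jump before time $t$, \eqref{almost}, $G=S_q$ and $\nu\le r$ give $|S(v)-S(v^-)|\le C(r+t)|v-v^-|$. The sum of the jump sizes is bounded, by Lemma~\ref{lemvar}. The variation of $S(v(\cdot))$ is at most the sum of its jumps plus the Lipschitz constant of $S$ times the non-atomic variation of $v$. This proves \eqref{passa}.

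The remaining argument is a variant of a virial estimate for hard spheres, cf.\ \cite{ill}. For $t>0$, let $w=(q(t)-\bar q)/t$ and $z=v-w$. Then $w\in T(\bar q)\cap T(q(t))$ and $\dot w=z/t$. Inequality \eqref{energy}, whose proof is valid in the chart, gives
\[
d|z|_q\le\big(-|z|_q/t+C+C|z|_q\big)dt .
\]
Since $t|z|\le C(r+t)$, we find $d(t|z|_q)\le C(r+t)\,dt$. As $t\downarrow0$, $t|z|$ tends to $|q(0)-\bar q|\le r$. Hence, $t|z|\le C(r+t^2)$. Finally, $S(w)=w$, so that
\[
t|w-\bar w|\le t|S(w)-S(v(t))|+t|S(v(t))-\bar w|\le C(r+t^2).
\]
These two bounds imply \eqref{passb}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemexist}]
We first construct a local solution from an admissible state $(q_0,v_0)$ at any time $t_0$. If this state equals $x_d(t_0)$, we take $x=x_d$, since $u_d\in\kappa(0,0)$. Otherwise, let $u_0$ be the value of the feedback. Using a chart if necessary, we may assume that the active constraints are affine. Let $A=\{i\in I(q_0)\mid\nabla h_i\cdot v_0=0\}$, and let $a$ minimise
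\[
\tfrac12a^TM(q_0)a-a\cdot(f(t_0,q_0,v_0)+u_0)\quad\text{subject to }\nabla h_i\cdot a\ge0,\ i\in A .
\]
Let $\ell_i\ge0$ be associated multipliers. For a short time, the curve $q(t)=q_0+(t-t_0)v_0+\frac12(t-t_0)^2a$ stays in $Q$, has no impacts, and keeps every constraint with $\ell_i>0$ active. It is a solution with $d\mu_i=\ell_i\,dt$ and
\[
u=M(q)a-f(t,q,v)-\textstyle\sum_i\ell_i\nabla h_i .
\]
Both this input and the value of the feedback tend to $u_0$ as $t\downarrow t_0$. Hence, they differ by at most $\epsilon$ for a short time.

By Zorn's lemma, there is a maximal solution of this kind, on an interval $[t_0,\bar t)$. If $\bar t<\infty$, then Lemmas~\ref{lemenergy} and \ref{lemvar} bound its velocity, its variation and its reactions. Thus, $q(\bar t)$ and $v^-(\bar t)\in-T(q(\bar t))$ exist. Applying $G$ and the local construction contradicts maximality. Hence, $\bar t=\infty$.

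For an order independent law, consider such solutions $x^k$ with $\epsilon=1/k$. By Lemmas~\ref{lemenergy} and \ref{lemvar} and Helly's theorem, we may pass to a subsequence such that $q^k\to q$ locally uniformly, $v^k\to v$ outside a countable set, and the inputs and reactions converge weakly-$*$ on bounded intervals. The limit satisfies \eqref{flow}, with reactions concentrated on the contact sets. Since $\kappa$ is continuous away from the origin and $\kappa(0,0)=K\B$, it also satisfies $u\in\kappa(x-x_d)$ almost everywhere.

For $t>t_0$, apply \eqref{passa} to $x^k$ on $[t-\delta,t+\delta]$, with $\bar q=q(t)$. Letting $k\to\infty$, and then $\delta\downarrow0$ outside a countable set, gives $S_{\bar q}(v(t))=S_{\bar q}(v^-(t))$. As $v(t)\in T(\bar q)$ and $v^-(t)\in-T(\bar q)$, this is \eqref{jump}. The same argument on $[t_0,t_0+\delta]$ gives $v(t_0)=v_0$. For a continuous feedback, the proof is the same, without the case $x=x_d$.
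\end{proof}

\end{document}
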